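\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\ }

\begin{document}

\title[Rigid bodies in a Boltzmann gas]{Global existence of weak solutions for rigid bodies\\ moving in a Boltzmann gas}
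\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finitely many rigid bodies of arbitrary $C^2$ shape that move freely in a three-dimensional rarefied gas. The gas obeys the cutoff Boltzmann equation with specular reflection on the moving surfaces, and its pressure drives the bodies. We construct global weak solutions, renormalized in the sense of DiPerna and Lions, with no smallness or symmetry assumption on the data. The solutions continue through contacts. As in a fixed domain, the momentum balance contains a defect measure. We make this measure smaller than any prescribed number, and we show that it vanishes before the first contact whenever the loss term has an integrable second moment.
\end{abstract}

\maketitle

\section{Introduction}

We study $N\ge1$ rigid bodies that translate and rotate in a rarefied gas. The system occupies a set $\Omega$, which is either a bounded $C^2$ domain of $\R^3$ or $\R^3$ itself. At time $t$ the $i$-th body and its velocity field are
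\[
\mcS_i(t)=h_i(t)+\mathbb O_i(t)\widehat{\mcS}_i,\qquad u_i(t,x)=h_i'(t)+\omega_i(t)\times(x-h_i(t)).
\]
Here $\widehat\mcS_i$ is the closure of a bounded $C^2$ domain with centroid at the origin, $\mathbb O_i(t)\in SO(3)$, and $\omega_i$ is the angular velocity. The body has constant density $\varrho_i>0$, mass $m_i$ and inertia tensor $J_i(t)$. We regard the wall as one more solid, $\mcS_0=\R^3\setminus\Omega$, with $u_0=0$. The gas fills $\mcF(t)=\R^3\setminus\bigcup_{i=0}^N\mcS_i(t)$, and $\nu_i$ denotes the unit normal pointing out of $\mcS_i(t)$.

The distribution $f(t,x,v)\ge0$ of the molecules solves the Boltzmann equation
\begin{equation}\label{boltz}
\pa_tf+v\cdot\na_xf=Q(f)=Q^+(f)-Q^-(f),\qquad x\in\mcF(t),\ v\in\R^3,
\end{equation}
with
\[
Q^+(f)=\int_{\R^3}\int_{\mathbb S^2}Bf'f'_*\,d\sigma\,dv_*,\qquad Q^-(f)=\int_{\R^3}\int_{\mathbb S^2}Bff_*\,d\sigma\,dv_*.
\]
As usual $f_*=f(v_*)$, while $f'$ and $f'_*$ are the values of $f$ at $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma$. The kernel $B(z,\sigma)\ge0$, where $z=v-v_*$, depends only on $|z|$ and $z\cdot\sigma$. We make the assumptions of \cite{DL}:
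\begin{equation}\label{kernel}
A:=\int_{\mathbb S^2}B(\cdot,\sigma)\,d\sigma\in L^1_{loc}(\R^3),\qquad \lim_{|z|\to\infty}\frac1{|z|^2}\int_{|v|<R}A(z-v)\,dv=0\quad\text{for all }R>0.
\end{equation}
They cover hard spheres, cutoff hard and soft potentials, and the free molecular gas $B=0$.

Molecules are reflected specularly in the frame of the surface that they hit:
\begin{equation}\label{spec}
f(t,x,v)=f(t,x,v^\sharp)\quad\text{on }\pa\mcS_i(t),\qquad v^\sharp=v-2w\nu_i,\quad w=(v-u_i)\cdot\nu_i.
\end{equation}
They exert the pressure $p=\int_{\R^3}fw^2\,dv$. In the absence of contacts, Newton's laws therefore read
\begin{equation}\label{newton}
m_ih_i''=-\int_{\pa\mcS_i(t)}p\,\nu_i\,dS,\qquad (J_i\omega_i)'=-\int_{\pa\mcS_i(t)}p\,(x-h_i)\times\nu_i\,dS.
\end{equation}
Finally, we prescribe initial positions for which $\mcS_0,\dots,\mcS_N$ have disjoint interiors, together with
\begin{equation}\label{initial}
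f(0)=f_0\ \text{ in }\mcF(0)\times\R^3,\qquad u_i(0)=u_i^0.
\end{equation}

Without moving bodies, the Cauchy theory for large data is classical. DiPerna and Lions \cite{DL,DL2} constructed renormalized solutions in the whole space, and fixed boundaries were treated by Hamdache \cite{Ha} and Mischler \cite{Mi}, among others. The local balance of momentum for these solutions is known only up to a defect measure, introduced by Lions and Masmoudi \cite{LM}. For bodies in a viscous fluid, global weak solutions that allow contacts go back to \cite{SST,Fe}. They were extended to nematic liquid crystals by Geng, Roy and Zarnescu \cite{GRZ}; see also \cite{BN}.

Much less is known about bodies in a kinetic gas, although they are simulated numerically \cite{STKH}. For $B=0$, the work initiated in \cite{CMP} (see also \cite{CS}) treats rectilinear motion close to a terminal velocity, and \cite{IS} proves uniqueness for a one-dimensional model with diffuse reflection. For the Boltzmann equation, the closest result is that of Chang, Duan and Liu \cite{CDL}. They prove global well-posedness for a diffusely reflecting piston in a slab, for small perturbations of a Maxwellian, and they leave gas--structure interaction in several dimensions as a direction for future work. We know of no existence result with large data for the Boltzmann equation coupled to a free body. Our purpose is to prove one for \eqref{boltz}--\eqref{initial}.

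The obstacle is the force in \eqref{newton}. It is a second moment of the trace of $f$, and the physical bounds give no weak compactness in $L^1$ for such traces. Moreover, the reflection law depends nonlinearly on the unknown velocity of the body, which may jump at an impact. We get around this with the main idea of \cite{GRZ}. There the nematic order parameter is extended into the solid, and a term weighted by $n\varphi$ is added to the energy, where $\varphi$ is the transported characteristic function of the solid. The reaction to this term is added to the momentum equation. This preserves the energy law, and the reaction is invisible to test fields that are rigid near the solid. We add $n\varphi$, with $\varphi$ smoothed, to the energy of each molecule. We then never have to pass to the limit in a moment of the trace.

Two further arguments are needed. First, the penalization only says that $f$ vanishes in the solids, and this does not determine a reflection law. We recover \eqref{spec} by testing with approximate invariants of the molecular motion in the moving barrier. This requires no control of the accelerations of the bodies. Second, we let each solid feel the potentials of the others. A single virial identity then bounds both the pressure and the contact forces, so that the solution continues through frictionless impacts. Solids are glued together, as in \cite{Fe,GRZ}, only after a jammed configuration has been reached.

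Section \ref{sec2} defines weak solutions and states the results. Section \ref{sec3} solves the penalized problem. In Section \ref{sec4} we remove the penalization and continue the solution for all time. Section \ref{appendix} recovers \eqref{newton} from the weak formulation.

\section{Weak solutions: notation and the main results}\label{sec2}

We write $\T=\pa_t+v\cdot\na_x$ and $(\rho,q,\Pi)=\int f\,(1,v,v\otimes v)\,dv$. The energy, the entropy and the entropy dissipation are
\begin{gather*}
E(f,u)=\frac12\iint f|v|^2\,dx\,dv+\frac12\sum_{i=1}^N\int_{\mcS_i}\varrho_i|u_i|^2\,dx,\\
H(f)=\iint f\log f\,dx\,dv,\qquad D(f)=\frac14\int B\,\Phi(f'f_*',ff_*)\,d\sigma\,dv_*\,dv\,dx,
\end{gather*}
where $\Phi(a,b)=(a-b)\log(a/b)$. We also set $\mcN(f)=\iint f(1+|x|^2+|v|^2+|\log f|)\,dx\,dv$.

Let $d_i(t,x)$ be the signed distance to $\pa\mcS_i(t)$, positive outside $\mcS_i(t)$. It is $C^2$ in $x$ in a strip of fixed width around $\pa\mcS_i(t)$, where $\pa_td_i+u_i\cdot\na d_i=0$. A \emph{contact point} is a point that belongs to two solids. If the interiors are disjoint, then $\nu_j=-\nu_i$ at such a point, so no point belongs to three solids. We put
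\[
\mcG=\{(t,x):t>0,\ x\in\mcF(t)\},\qquad \Gamma=\{(t,x):t>0,\ x\in\pa\mcS_i(t)\text{ for exactly one }i\}.
\]
On $\Gamma$ we use the measure $dS\,dt$ and write $\nu=\nu_i$. The usual construction of kinetic traces takes the following form.

\begin{lemma}\label{trace}
Suppose that $h_i,\mathbb O_i$ are Lipschitz and that the solids have disjoint interiors. Let $g$ and $\T g$ be integrable on bounded subsets of $\mcG\times\R^3$. Then $g$ is absolutely continuous on almost every bounded segment $t\mapsto(t,x+tv,v)$ in $\mcG\times\R^3$, and its limits at the endpoints define a trace $\gamma g$ a.e.\ on $\Gamma\times\R^3$. If $b\in C^1$ has bounded derivative, then $\T b(g)=b'(g)\T g$ and $\gamma b(g)=b(\gamma g)$. If $g$ is bounded, then
\begin{equation}\label{green}
\int_{\mcG\times\R^3}(g\,\T\psi+\psi\,\T g)+\int_{\Gamma\times\R^3}\gamma g\,\psi\,w=0
\end{equation}
for every Lipschitz $\psi$ whose support is compact in $\{t>0\}$ and avoids the contact points.
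\end{lemma}

\begin{proof}
For fixed $v$, the operator $\T$ is a derivative in a constant direction. This gives the absolute continuity and the chain rule. The map $(t,y)\mapsto h_i(t)+\mathbb O_i(t)y-tv$, for $y\in\pa\widehat\mcS_i$, is Lipschitz with Jacobian $|w|$, and the same holds for the wall. By the area formula, almost every line meets the boundaries finitely often in bounded time, and only at points where the motion is differentiable and $w\neq0$. At such a point of $\Gamma$ the line enters $\mcG$ if $w>0$ and leaves it if $w<0$. The area formula also shows that a null set of lines meets $\Gamma\cap\{w\ne0\}$ in a null set, so $\gamma g$ is well defined. Integrating $\T(g\psi)$ on each line and using the area formula again gives \eqref{green}.
\end{proof}

Let $\V$ be the space of rigid fields $x\mapsto a+b\times x$. A \emph{test pair} consists of $\zeta\in C^1_c([0,\infty)\times\R^3;\R^3)$ and $\xi=(\xi_1,\dots,\xi_N)\in C^1([0,\infty);\V^N)$. We always set $\xi_0=0$. The pair is \emph{admissible on $[0,t]$} if, for each $i=0,\dots,N$, we have $\zeta=\xi_i$ in a neighbourhood of $\{(s,x):0\le s\le t,\ x\in\mcS_i(s)\}$. In that case $\xi_i(s)=\xi_j(s)$ whenever $\mcS_i(s)$ touches $\mcS_j(s)$, and the pair is also admissible on a slightly longer interval. Given a family $\m(t)$ of matrix-valued measures, we define
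\begin{align*}
M(t)&=\int q\cdot\zeta\,dx+\sum_{i=1}^N\int_{\mcS_i(t)}\varrho_iu_i\cdot\xi_i\,dx,\\
\mcR_t(\zeta,\xi)&=M(t)-M(0)-\int_0^t\Big[\int q\cdot\pa_t\zeta\,dx+\langle\Pi+\m,\na\zeta\rangle+\sum_{i=1}^N\int_{\mcS_i(s)}\varrho_iu_i\cdot\pa_t\xi_i\,dx\Big]ds,
\end{align*}
where $M(0)$ is computed from the data \eqref{initial}.

\begin{defin}\label{def}
A weak solution of \eqref{boltz}--\eqref{initial} consists of:
\begin{itemize}
\item a Lipschitz motion $(h_i,\mathbb O_i)_{1\le i\le N}$ that starts from the given positions and keeps the interiors of $\mcS_0,\dots,\mcS_N$ disjoint;
\item a function $0\le f\in C([0,\infty);L^1(\R^6))$ that vanishes for $x\notin\mcF(t)$, with $f(0)=f_0$ and $\mcN(f(t))$ locally bounded;
\item a weakly-$*$ measurable family $\m(t)$ of finite measures on $\R^3$ with values in the positive semidefinite symmetric matrices. We write $|\m(t)|=\operatorname{tr}\m(t)(\R^3)$.
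\end{itemize}
These are required to have the following properties.
\begin{enumerate}
\item We have $Q^\pm(f)/(1+f)\in L^1_{loc}([0,\infty)\times\R^6)$, and
\begin{equation}\label{ws:f}
\T\log(1+f)=\frac{Q(f)}{1+f}\ \text{ in }\mathcal D'(\mcG\times\R^3),\qquad \pa_t\rho+\operatorname{div}q=0\ \text{ in }\mathcal D'((0,\infty)\times\R^3).
\end{equation}
\item The trace $\gamma f:=\exp(\gamma\log(1+f))-1$ satisfies \eqref{spec} a.e.\ on $\Gamma\times\R^3$.
\item For a.e.\ $t>0$,
\begin{equation}\label{ws:u}
\mcR_t(\zeta,\xi)=0\quad\text{for every pair admissible on }[0,t].
\end{equation}
\item The energy and entropy inequalities hold:
\begin{align}
E(f(t),u(t))+\tfrac12|\m(t)|&\le E(f_0,u^0)&&\text{for a.e. }t>0,\label{energy}\\
H(f(t))+\int_0^tD(f)\,ds&\le H(f_0)&&\text{for all }t>0.\label{entropy}
\end{align}
\end{enumerate}
\end{defin}

We call a configuration \emph{jammed} if no rigid velocities open all of its contacts at once, that is, if there is no $\xi\in\V^N$ such that
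\begin{equation}\label{open}
(\xi_j-\xi_i)\cdot\nu_i>0\quad\text{on }\pa\mcS_i\cap\pa\mcS_j,\qquad 0\le i<j\le N.
\end{equation}
A configuration without contacts is not jammed. We can now state the main result.

\begin{theorem}\label{main}
Assume \eqref{kernel}. Let $u^0\in\V^N$, and let $f_0\ge0$ vanish for $x\notin\mcF(0)$ and satisfy $\mcN(f_0)<\infty$. For every $\eps>0$, the system \eqref{boltz}--\eqref{initial} has a weak solution on $[0,\infty)$ such that $|\m(t)|\le\eps$ for a.e.\ $t$.

Moreover, let $T_J\in[0,\infty]$ be the first time at which its configuration is jammed. Then $u\in BV_{loc}([0,T_J);\V^N)$, and there are nonnegative Radon measures $P_0,\dots,P_N$ on $[0,T_J)\times\R^3$, with $P_i$ carried by $\{x\in\pa\mcS_i(t)\}$, such that
\begin{equation}\label{ws:P}
\mcR_t(\zeta,\xi)=\sum_{i=0}^N\int_{[0,t]\times\R^3}(\zeta-\xi_i)\cdot\nu_i\,dP_i
\end{equation}
for a.e.\ $t<T_J$ and every test pair, admissible or not.
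\end{theorem}

With $\zeta=0$, the identity \eqref{ws:P} is \eqref{newton} with $P_i$ in place of $p\,dS\,dt$. With $\xi=0$ it reads $\pa_tq+\operatorname{div}(\Pi+\m)=\sum_i\nu_iP_i$. Thus all forces on the solids, including the impulses at impacts, are normal and compressive and obey the law of action and reaction.

\begin{remark}
Suppose that each body is strictly star-shaped about a point $z_i$, meaning that $(x-z_i)\cdot\nu_i>0$ on $\pa\mcS_i$. Convex bodies are an example. Suppose also that $\Omega=\R^3$, or that $\nu_0(x)\cdot\nu_0(y)>0$ for all $x,y\in\pa\Omega$ with $|x-y|\le\sum_{i\ge1}\operatorname{diam}\mcS_i$. Then $T_J=\infty$. Indeed, on each connected group of touching bodies take the constant fields $\xi_i=z_i+\kappa\nu_0(y)$, where $y$ is one of the contact points of the group with the wall. Omit the second term if there is no such point. At a contact $x$ of two bodies we have $(\xi_j-\xi_i)\cdot\nu_i=(x-z_i)\cdot\nu_i+(x-z_j)\cdot\nu_j>0$, and \eqref{open} holds at the wall when $\kappa$ is large.
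\end{remark}

We do not prove that $\m=0$ in general. Without bodies, this would be the local conservation of momentum for DiPerna--Lions solutions, which to our knowledge is open. The next result shows that, away from contacts, a defect can come only from a lack of integrability of the collision term.

\begin{theorem}\label{exact}
Consider any weak solution without contacts on $[0,T]$, and suppose that $(1+|v|^2)Q^-(f)\in L^1((0,T)\times\R^6)$. Then, on $[0,T]$, the measure $\m$ vanishes, the energy is conserved, the pressure $p=\int\gamma f\,w^2\,dv$ is integrable on $\Gamma$, the velocities are absolutely continuous, and \eqref{newton} holds a.e.
\end{theorem}

The integrability hypothesis is empty when $B=0$. In particular, one body of any $C^2$ shape in a free molecular gas in $\R^3$ has a global solution that conserves energy and satisfies \eqref{newton} exactly.

\section{Approximate solutions}\label{sec3}

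To prepare for the continuation after jamming, we allow some solids to be glued together. Let $\mcP$ be a partition of $\{0,\dots,N\}$ into \emph{clusters}. We assume that any two members of a cluster are initially linked by a chain of contacts within that cluster, and that $u^0$ belongs to
\[
\V_\mcP=\{\xi\in\V^N:\ \xi_i=\xi_j\text{ whenever }i,j\in\{0,\dots,N\}\text{ lie in the same cluster}\}.
\]
The cluster of $0$ is thus at rest, and every other cluster moves as one rigid body. We call $\mcP$ \emph{trivial} if all clusters are singletons.

Fix a smooth nonincreasing function $\phi$ with $\phi=1$ on $(-\infty,-1]$ and $\phi=0$ on $[0,\infty)$. Given approximate positions $\mcS_i^n(t)$, which may overlap, we set
\[
\varphi_i^n=\phi(nd_i^n),\qquad V_i^n=n\varphi_i^n,\qquad V^n=\sum_{i=0}^NV_i^n,
\]
with $V_0^n=0$ if $\Omega=\R^3$. For large $n$ the function $V_i^n$ is $C^2$ in $x$ and is supported in $\mcS_i^n(t)$. It satisfies $\na V_i^n=-|\na V_i^n|\na d_i^n$ and $\pa_tV_i^n=-u_i^n\cdot\na V_i^n$.

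Let $B_k=\min(B,k)\mathbf 1_{|v|^2+|v_*|^2\le k^2}$, and let $Q^\pm_{B_k}$ be the operators with this kernel. Following \cite{DL}, we put $Q_n^\pm=a_nQ^\pm_{B_n}$ with $a_n=(1+\rho/n)^{-1}$, and $Q_n=Q_n^+-Q_n^-$. We look for $f^n$ and a motion with velocity $u^n(t)\in\V_\mcP$ such that
\begin{gather}
\T^nf^n:=\T f^n-\na V^n\cdot\na_vf^n=Q_n(f^n)\quad\text{in }\R^6,\label{app:f}\\
\frac d{dt}\sum_{i=1}^N\int_{\mcS_i^n}\varrho_iu_i^n\cdot\xi_i=\sum_{i=1}^N\int\rho^n\,\xi_i\cdot\na V_i^n+\sum_{0\le i<j\le N}\int_{\mcS_j^n}(\xi_i-\xi_j)\cdot\na V_i^n\quad\text{for all }\xi\in\V_\mcP.\label{app:u}
\end{gather}
The bodies start from the given data, and $f^n(0)=f_0^n:=\min(f_0,n)+n^{-2}e^{-|x|^2-|v|^2}$. The new terms play the following roles.
\begin{itemize}
\item The potential $V^n$ expels the gas from the solids. The first sum on the right of \eqref{app:u} is its reaction, as in \cite{GRZ}.
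\item The last sum makes the material of $\mcS_j^n$ feel the potential of $\mcS_i^n$. Penalizing a unilateral constraint by a potential is classical in impact mechanics \cite{Sch}.
\end{itemize}
We write $e_n=a_n\iint B_n\Phi(f^{n\prime}f_*^{n\prime},f^nf^n_*)\,d\sigma\,dv_*$. We denote by $\mcR^n_t$ the functional $\mcR_t$ of the approximate solution, with $\m=0$.

\begin{theorem}\label{approx}
For all large $n$, the problem \eqref{app:f}--\eqref{app:u} has a solution on $[0,n]$ with a $C^1$ motion and $0<f^n\in C([0,n];L^1)\cap L^\infty$. It satisfies $\pa_t\rho^n+\operatorname{div}q^n=0$ and
\begin{gather}
E(f^n,u^n)+\int\rho^nV^n+\sum_{i<j}\int_{\mcS_j^n}V_i^n=E_0^n,\label{app:E}\\
H(f^n(t))+\frac14\int_0^t\iint e_n=H(f_0^n),\label{app:H}
\end{gather}
where the constants $E_0^n$ tend to $E(f_0,u^0)$ and $H(f_0^n)\to H(f_0)$. For every test pair with $\xi(s)\in\V_\mcP$ on $[0,t]$,
\begin{equation}\label{virial}
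\mcR^n_t(\zeta,\xi)=\int_0^t\int\Big[\sum_{i=0}^Np_i^n\,(\zeta-\xi_i)\cdot\na d_i^n+\sum_{i<j}\lambda_{ij}^n\,(\xi_j-\xi_i)\cdot\na d_i^n\Big]dx\,ds,
\end{equation}
where $p_i^n=\rho^n|\na V_i^n|$ and $\lambda^n_{ij}=\mathbf 1_{\mcS_j^n}|\na V_i^n|$. Finally, for $n\ge T$,
\begin{equation}\label{bounds}
\sup_{t\le T}\mcN(f^n(t))+\int_0^T\iint e_n\le C_T.
\end{equation}
\end{theorem}

\begin{proof}
\step{Step 1: The gas for a prescribed motion.}
For $f,g\ge0$ we have
\[
\|Q_n(f)-Q_n(g)\|_{L^1}\le C_n\|f-g\|_{L^1},\qquad Q_n^-(f)\le C_nf,\qquad \|Q_n^+(f)\|_{L^\infty}\le C_n\|f\|_{L^\infty}.
\]
The first two bounds follow from $B_n\le n$ and $a_n\rho\le n$. For the third, fix $v$ and $\sigma$. Use the change of variables $v_*\mapsto v_*'$ where $\sigma\cdot(v-v_*)\ge0$, and $v_*\mapsto v'$ elsewhere. Both have Jacobian at least $1/8$, so $\iint f'f_*'\,d\sigma\,dv_*\le C\rho\|f\|_{L^\infty}$.

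Given a continuous motion, the force $\na V^n$ is continuous, bounded and Lipschitz in $x$. The flow of $\T^n$ is therefore global and preserves Lebesgue measure. On $[0,n]$ it changes $1+|x|^2+|v|^2$ by at most a bounded factor. We apply Picard iteration along characteristics to $\T^nf+C_nf=Q_n(f)+C_nf$, whose right-hand side is nonnegative. This gives a unique nonnegative solution in $C([0,n];L^1)$. It is bounded, conserves mass, has bounded second moments in $(x,v)$, and satisfies $f\ge c\,e^{-C(|x|^2+|v|^2)}$, with constants depending on $n$. If a sequence of motions converges uniformly, the flows converge locally uniformly. The solutions then converge in $C([0,n];L^1)$ by Gronwall's lemma.

\step{Step 2: The coupled problem.}
Equation \eqref{app:u} is the Newton--Euler system of the moving clusters. Its right-hand side defines a force on each of them, and a torque about its centre of mass. These loads are bounded by a constant $R_n$ independent of the motion, because mass is conserved and $|\na V_i^n|\le Cn^2\mathbf 1_{\mcS_i^n}$.

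Given continuous loads bounded by $R_n$, solve the Newton--Euler equations on $[0,n]$, apply Step 1, and compute the new loads. The motions obtained in this way are uniformly Lipschitz and depend continuously on the given loads. By Step 1, the new loads depend continuously on the motion in the uniform norm. Schauder's theorem gives a fixed point.

\step{Step 3: Balance laws.}
By the bounds of Step 1, we may multiply \eqref{app:f} by $1$, $v\cdot\zeta$, $\frac12|v|^2+V^n$ and $1+\log f^n$. The first three are collision invariants. We obtain the continuity equation, \eqref{app:H} and, after adding \eqref{app:u}, the identity \eqref{virial}. We also have
\[
\frac d{dt}\iint f^n\Big(\frac{|v|^2}2+V^n\Big)=-\sum_i\int\rho^nu_i^n\cdot\na V_i^n,\qquad \frac d{dt}\int_{\mcS_j^n}V_i^n=\int_{\mcS_j^n}(u_j^n-u_i^n)\cdot\na V_i^n.
\]
The derivative of the kinetic energy of the bodies is the right-hand side of \eqref{app:u} at $\xi=u^n(t)$. Adding these identities gives \eqref{app:E}. At $t=0$ the overlap terms vanish and $\iint f_0^nV^n=O(1/n)$, so $E_0^n\to E(f_0,u^0)$.

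The energy bound and the continuity equation control $\int\rho^n|x|^2$ on $[0,T]$. The inequality $s\log(1/s)\le sa+e^{-a}$, with $a=|x|^2+|v|^2$, and \eqref{app:H} then give \eqref{bounds}. The same inequality and dominated convergence give $H(f_0^n)\to H(f_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We first let $n\to\infty$ for a fixed partition $\mcP$. We then restart the construction finitely many times, in order to keep the defect small and to pass jammed configurations.

\subsection{Passing to the limit as $n\to\infty$}

We extract subsequences without relabelling, and $T>0$ is arbitrary. Unless a set is specified, $L^1_{loc}$ refers to $[0,\infty)\times\R^6$. We repeatedly use the following consequence of Egorov's theorem: if $F^n\rightharpoonup F$ in $L^1$, and $G^n$ is uniformly bounded and tends to $G$ locally in measure, then $F^nG^n\rightharpoonup FG$ in $L^1$. Steps 1--3 adapt the stability theory of \cite{DL,DL2,Li}. We include the details because we need convergence up to the moving boundary.

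\step{Step 1: Weak compactness.}
By \eqref{app:E}, the linear and angular velocities are uniformly bounded. Hence the motions converge locally uniformly to a Lipschitz motion. Its velocity $u(t)\in\V_\mcP$ is the weak-$*$ limit of $u^n$. Also by \eqref{app:E},
\begin{equation}\label{inside}
\int_{\{d_i^n\le-1/n\}}\rho^n\,dx\le\frac Cn,\qquad \big|\mcS_j^n\cap\{d_i^n\le-1/n\}\big|\le\frac Cn\quad(i<j).
\end{equation}
The limit solids therefore have disjoint interiors.

By \eqref{bounds}, the functions $f^n(t)$ with $t\le T$ lie in a weakly compact subset of $L^1(\R^6)$. For $\de=1,\frac12,\frac13,\dots$ let $\beta_\de(s)=s/(1+\de s)$. Then
\begin{equation}\label{trunc}
\lim_{\de\to0}\ \sup_n\ \sup_{t\le T}\|f^n(t)-\beta_\de(f^n(t))\|_{L^1}=0.
\end{equation}

Set $Lf=A*_vf$ and $L_kf=\iint B_kf_*\,d\sigma\,dv_*$. For every $R>0$,
\[
\lim_{k\to\infty}\ \sup_{v_*}\frac1{1+|v_*|^2}\int_{|v|<R}\int_{\mathbb S^2}(B-B_k)\,d\sigma\,dv=0.
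\]
This follows from the second condition in \eqref{kernel} for large $v_*$, and from the first for bounded $v_*$. Consequently
\begin{equation}\label{Lk}
(L-L_k)f^n\to0\quad\text{in }L^1_{loc}\text{ as }k\to\infty,\text{ uniformly in }n.
\end{equation}
Since $L_kf^n\le C_k\rho^n$, the sequence $Lf^n$ is relatively weakly compact in $L^1_{loc}$. For $K>1$ we have $a\le Kb+\Phi(a,b)/\log K$, and so
\begin{equation}\label{gain}
Q_n^\pm(f^n)\le Kf^nLf^n+\frac{e_n}{\log K}.
\end{equation}
Thus $\beta'_\de(f^n)Q_n^\pm(f^n)$ is relatively weakly compact in $L^1_{loc}$ for each $\de$. Furthermore,
\begin{equation}\label{ren}
\T^n\beta_\de(f^n)=\beta_\de'(f^n)Q_n(f^n),
\end{equation}
and $\T^n=\T$ on any compact subset of $\{(t,x):x\in\mcF(t)\}$ when $n$ is large.

Fix $t_0\ge0$. If $\psi\in C_c^\infty(\mcF(t_0)\times\R^3)$, the functions $t\mapsto\iint f^n\psi$ are equicontinuous at $t_0$ by \eqref{ren} and \eqref{trunc}. If $\psi$ is compactly supported in the interior of a solid, the same follows from \eqref{inside}. The boundaries are null sets, so equi-integrability and tightness extend this to every bounded $\psi$. By the Arzel\`a--Ascoli theorem,
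\begin{equation}\label{Cw}
f^n\to f\quad\text{in }C([0,T];L^1_{weak}(\R^6)).
\end{equation}
The limit vanishes in the solids, satisfies $f(0)=f_0$, and has $\mcN(f(t))$ locally bounded. By the energy bound, $\int q^n\cdot\zeta\to\int q\cdot\zeta$ uniformly on $[0,T]$ for every test field $\zeta$. In particular, the continuity equation passes to the limit.

\step{Step 2: Velocity averages and the entropy inequality.}
We use the averaging lemma of \cite{GLPS} in the following form; see also \cite{DL}. \emph{If $g^n$ and $\T g^n$ are supported in a fixed compact subset of $\R^7$ and are relatively weakly compact in $L^1(\R^7)$, then $\int g^n\,dv$ is relatively compact in $L^1(\R^4)$.} Applying it to $\psi\beta_\de(f^n)$ and using \eqref{trunc}, we get
\begin{equation}\label{avg}
\int f^n\psi\,dv\to\int f\psi\,dv\quad\text{in }L^1((0,T)\times\R^3)
\end{equation}
for $\psi\in C_c^\infty(\mcG\times\R^3)$. As in Step 1, this extends to every bounded measurable $\psi(t,x,v)$. In particular, $\rho^n\to\rho$ in $L^1$ and $a_n\to1$ in measure. Using \eqref{avg} for each fixed $v$, and then \eqref{Lk}, we also obtain $L_kf^n\to L_kf$ and $Lf^n\to Lf$ in $L^1_{loc}$.

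For fixed $k$ and $\eta>0$, we claim that
\begin{equation}\label{prod}
\frac{a_nB_kf^nf^n_*}{1+\eta\rho^n}\rightharpoonup\frac{B_kff_*}{1+\eta\rho}\quad\text{in }L^1((0,T)\times\R^9\times\mathbb S^2).
\end{equation}
Indeed, testing with a bounded $\psi$ gives the integral of $f^n$ against $a_n(1+\eta\rho^n)^{-1}\iint B_k\psi f_*^n\,d\sigma\,dv_*$. This factor is uniformly bounded and converges locally in measure by \eqref{avg}. By the collisional change of variables, \eqref{prod} also holds with primes.

The function $\Phi$ is convex, lower semicontinuous and homogeneous of degree one. Therefore
\[
\int_0^t\int\frac{B_k}{1+\eta\rho}\,\Phi(f'f_*',ff_*)\le\liminf_{n\to\infty}\int_0^t\iint e_n.
\]
Let $k\to\infty$ and $\eta\to0$. Since $H$ is weakly lower semicontinuous under \eqref{bounds}, the identity \eqref{app:H} yields \eqref{entropy}.

\step{Step 3: Passing to the limit in the Boltzmann equation.}
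Let $g_\de$ and $r_\de^\pm$ be the weak limits of $\beta_\de(f^n)$ and $\beta_\de'(f^n)Q_n^\pm(f^n)$, and put $r_\de=r_\de^+-r_\de^-$. By \eqref{ren}, $\T g_\de=r_\de$ in $\mcG\times\R^3$. We claim that, as $\de\downarrow0$,
\begin{equation}\label{dom}
g_\de\uparrow f,\qquad r_\de^\pm\uparrow Q^\pm(f),\qquad r_\de^\pm\le(1+g_\de)\Lambda\qquad\text{a.e.},
\end{equation}
for some $\Lambda\in L^1_{loc}$ independent of $\de$.

The monotonicity is inherited from $\beta_\de$ and $\beta'_\de$, and the first limit follows from \eqref{trunc}. Let $\bar e$ be the density of the absolutely continuous part of a weak-$*$ limit of $e_n$. Since $s\beta_\de'(s)\le\beta_\de(s)$, inequality \eqref{gain} with $K=2$ gives $r_\de^\pm\le2g_\de Lf+\bar e/\log2$. This proves the bound in \eqref{dom}.

For the second limit, we may assume that $\rho^n$, $Lf^n$ and all the $L_kf^n$ converge a.e. Consider a bounded set of points $(t,x,v)$. By Egorov's theorem, it has a subset $Z$ with arbitrarily small complement on which these convergences and $L_kf\uparrow Lf$ are uniform, and on which $\rho$ and $Lf$ are bounded. By \eqref{prod}, $a_nQ^\pm_{B_k}(f^n)\rightharpoonup Q_{B_k}^\pm(f)$ in $L^1(Z)$. For $n\ge k$, the argument for \eqref{gain}, applied to the kernel $B_n-B_k$, gives
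\[
0\le Q_n^\pm(f^n)-a_nQ_{B_k}^\pm(f^n)\le Kf^n(L-L_k)f^n+\frac{e_n}{\log K}.
\]
As $n\to\infty$, the upper limit of the $L^1(Z)$ norm of the right-hand side is at most $CK\sup_Z(L-L_k)f+C/\log K$. Let $k\to\infty$ and then $K\to\infty$. Since $Q^\pm_{B_k}(f)\uparrow Q^\pm(f)$, we obtain $Q_n^\pm(f^n)\rightharpoonup Q^\pm(f)$ in $L^1(Z)$. These sequences are therefore equi-integrable on $Z$, and $f^n$ is bounded in $L^1$. Hence $(1-\beta_\de'(f^n))Q_n^\pm(f^n)\to0$ in $L^1(Z)$ as $\de\to0$, uniformly in $n$. This proves \eqref{dom}.

By Lemma \ref{trace}, $\T\log(1+g_\de)=r_\de/(1+g_\de)$. Dominated convergence now gives property (1) of Definition \ref{def}. By Duhamel's formula, $\log(1+f)$ has a representative that is continuous in time with values in $L^1$, locally in the gas. By equi-integrability the same holds for $f$, and this representative must be the one in \eqref{Cw}. Since $f$ vanishes in the solids and $\mcN(f(t))$ is locally bounded, it follows that $f\in C([0,\infty);L^1(\R^6))$.

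\step{Step 4: Passing to the limit in the momentum and energy balances.}
The tensors $\Pi^n$ are bounded in $L^\infty(0,T;L^1(\R^3))$. We write their weak-$*$ limit, a family of measures, as $\Pi+\m$. For each $R$, this limit dominates $\int_{|v|<R}f\,v\otimes v\,dv$ in the sense of quadratic forms. Thus $\m$ is positive semidefinite. Integrating \eqref{app:E} over an arbitrary time interval and using lower semicontinuity gives \eqref{energy}.

Let $t$ be a Lebesgue point of $u$, and let $(\zeta,\xi)$ be admissible on $[0,t]$. It is then admissible on some $[0,t+\eta]$. The members of a cluster stay in contact, so $\xi(s)\in\V_\mcP$ on that interval. For large $n$ we have $\zeta=\xi_i$ on $\mcS_i^n(s)$, for all $i$ and $s\le t+\eta$. The right-hand side of \eqref{virial} therefore vanishes identically. Average the identity $\mcR^n_s(\zeta,\xi)=0$ over $s\in[t,t+\eta]$, let $n\to\infty$, and then let $\eta\to0$. This proves \eqref{ws:u}.

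\step{Step 5: Strong convergence of the rigid velocities.}
If $\mcP$ is trivial, we call a time \emph{regular} when the limit configuration is not jammed. Otherwise we call it regular when distinct clusters do not touch. Both conditions are open in time, because the boundaries are compact. Let $T_*\in[0,\infty]$ be the first time that is not regular. We claim that
\begin{equation}\label{strong}
u^n(t)\to u(t)\quad\text{for a.e. }t<T_*.
\end{equation}
The velocities are smooth functions of the positions and of the momenta on the left of \eqref{app:u}. It is thus enough to prove compactness of these momenta near each $t_0<T_*$.

Suppose first that $\mcP$ is trivial, and choose $\xi$ satisfying \eqref{open} at time $t_0$. There is a field $\zeta\in C_c^\infty(\R^3;\R^3)$ such that
\[
(\zeta-\xi_i)\cdot\nu_i>0\quad\text{on }\pa\mcS_i(t_0),\qquad i=0,\dots,N.
\]
Indeed, near a contact point of $\mcS_i$ and $\mcS_j$ we can take $(\xi_i+\xi_j)/2$. Near any other point $x_0\in\pa\mcS_i$ we can take $\xi_i+\nu_i(x_0)$. A partition of unity preserves the inequalities. For $t$ in a neighbourhood $I$ of $t_0$ and for large $n$, the factors multiplying $p_i^n$ and $\lambda_{ij}^n$ in \eqref{virial} are then bounded below by a positive constant on the supports of these densities. The left-hand side of \eqref{virial} is controlled by the mass and the energy. Hence
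\begin{equation}\label{pressure}
\int_I\int\Big(\sum_ip_i^n+\sum_{i<j}\lambda_{ij}^n\Big)dx\,dt\le C.
\end{equation}
By \eqref{app:u}, the momenta are bounded in $BV(I)$. Helly's theorem gives \eqref{strong}, as well as $u\in BV_{loc}([0,T_*))$.

Suppose now that $\mcP$ is not trivial. Fix a moving cluster $\mathcal K$ and a field $\bar\xi\in\V$. Choose $\chi\in C_c^\infty(\R^3)$ equal to $1$ near this cluster and to $0$ near all other solids at time $t_0$. Take $\zeta=\chi\bar\xi$, with $\xi_i=\bar\xi$ for $i\in\mathcal K$ and $\xi_i=0$ otherwise. The integrand in \eqref{virial} vanishes near $t_0$ for large $n$. The functions
\[
t\mapsto\int q^n\cdot\zeta\,dx+\sum_{i\in\mathcal K}\int_{\mcS_i^n}\varrho_iu_i^n\cdot\bar\xi\,dx
\]
are therefore uniformly Lipschitz near $t_0$. Their first term converges uniformly by Step 1, and \eqref{strong} follows.

\step{Step 6: Passing to the limit in the reflection law.}
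For a fixed wall, specular reflection was derived from a strong magnetic barrier in \cite{Zh}. Here the barrier moves, and we use only \eqref{strong} to control its velocity.

Let $(t_0,x_0)\in\Gamma$ with $t_0<T_*$ and $x_0\in\pa\mcS_i(t_0)$. Choose a small cylinder $U=I\times\mathcal O$ around this point, away from the other solids and inside the strip where $d_i$ is $C^2$ in $x$. We drop the index $i$. For large $n$ we have $V^n=W_n(d^n)$ on $U$, where $W_n(s)=n\phi(ns)$. Put
\[
\nu^n=\na d^n,\qquad c^n=u^n\cdot\nu^n=-\pa_td^n,
\]
and define $\nu$ and $c$ on $U$ in the same way. Then $d^n$, $\nu^n$ and $\na\nu^n$ converge uniformly. By \eqref{strong}, $c^n$ and $\pa_t\nu^n$ converge uniformly in $x$ for a.e.\ $t$, and they are uniformly bounded.

Take $\Psi=\Psi(t,x,y,s)\in C_c^1(U\times\R^3\times\R)$, and a function $\tilde c\in C^1(\overline U)$ with $|\tilde c|\le1+\|c\|_{L^\infty}$. Define
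\[
\tilde w^n=v\cdot\nu^n-\tilde c,\qquad y^n=v-(v\cdot\nu^n)\nu^n,\qquad \psi^n=\Psi\big(t,x,y^n,\tfrac12(\tilde w^n)^2+W_n(d^n)\big).
\]
Since $W_n\ge0$, the supports of the $\psi^n$ lie in a compact set independent of $n$ and $\tilde c$. The force is parallel to $\nu^n$, so $\T^ny^n=\T y^n$. Moreover,
\begin{align*}
\T^n\big(\tfrac12(\tilde w^n)^2+W_n(d^n)\big)&=\tilde w^n\T\tilde w^n-\tilde w^nW_n'(d^n)+W_n'(d^n)(v\cdot\nu^n-c^n)\\
&=\tilde w^n\T\tilde w^n+W_n'(d^n)(\tilde c-c^n).
\end{align*}
It follows that
\begin{equation}\label{split}
\T^n\psi^n=Y^n+W_n'(d^n)(\tilde c-c^n)\pa_s\Psi,\qquad Y^n=\T\Psi+\T y^n\cdot\na_y\Psi+\tilde w^n\T\tilde w^n\,\pa_s\Psi,
\end{equation}
where $\T\Psi=\pa_t\Psi+v\cdot\na_x\Psi$. The functions $Y^n$ are bounded uniformly in $n$.

Where $d>0$, we eventually have $W_n(d^n)=0$. Where $d<0$, we eventually have $W_n(d^n)=n$, and so $\psi^n=Y^n=0$. Thus $\psi^n\to\mathbf 1_\mcG\psi$ and $Y^n\to\mathbf 1_\mcG\T\psi$ a.e., where
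\[
\psi=\Psi\big(t,x,v-(v\cdot\nu)\nu,\tfrac12(v\cdot\nu-\tilde c)^2\big).
\]
To estimate the last term in \eqref{split}, choose $R$ such that $\Psi=0$ for $s\ge R$. Since $W_n$ is monotone, the coarea formula gives
\[
\int_{\mathcal O}|W_n'(d^n)|\,\mathbf 1_{W_n(d^n)\le R}\,dx\le C\int_\R|W_n'(s)|\,\mathbf 1_{W_n(s)\le R}\,ds\le CR.
\]
We now test \eqref{ren} with $\psi^n$, let $n\to\infty$, and apply \eqref{green} to $g_\de$. The result is
\[
\Big|\int_{\Gamma\times\R^3}\gamma g_\de\,\psi\,w\Big|=\Big|\int_{\mcG\times\R^3}(g_\de\T\psi+r_\de\psi)\Big|\le\frac{C}{\de}\int_I\|\tilde c(t)-c(t)\|_{L^\infty(\mathcal O)}\,dt,
\]
with $C$ independent of $\tilde c$. No derivative of $\tilde c$ remains in the first or the last expression. Letting $\tilde c$ run through mollifications of $c$, we find
\[
\int_{\Gamma\times\R^3}\gamma g_\de\,\Psi\big(t,x,v-(v\cdot\nu)\nu,\tfrac12w^2\big)\,w=0.
\]
Use the tangential part of $v$ and the number $w$ as velocity coordinates. Since $\Psi$ is arbitrary, $\gamma g_\de$ is even in $w$. In other words, it satisfies \eqref{spec}.

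Finally, write \eqref{green} for $\beta_1(g_\de)$ and for $\beta_1(f)=1-e^{-\log(1+f)}$. By \eqref{dom}, the volume terms of the former converge to those of the latter as $\de\to0$. The traces $\gamma g_\de$ increase as $\de\downarrow0$, so their a.e.\ limit must be $\gamma f$. Hence $\gamma f$ satisfies \eqref{spec} for $t<T_*$.

\step{Step 7: Pressure and contact forces.}
Let $\mcP$ be trivial. By \eqref{pressure}, $p_i^n$ and $\lambda_{ij}^n$ converge weakly-$*$ to nonnegative Radon measures $p_i$ and $\lambda_{ij}$ on $[0,T_*)\times\R^3$. These are carried by $\{x\in\pa\mcS_i(t)\}$ and $\{x\in\pa\mcS_i(t)\cap\pa\mcS_j(t)\}$, respectively. On the latter set,
\[
(\xi_j-\xi_i)\cdot\nu_i=(\zeta-\xi_i)\cdot\nu_i+(\zeta-\xi_j)\cdot\nu_j.
\]
Set $\lambda_{ji}=\lambda_{ij}$ and $P_i=p_i+\sum_{j\ne i}\lambda_{ij}$. Averaging \eqref{virial} in time as in Step 4, we obtain \eqref{ws:P} at every Lebesgue point $t<T_*$ of $u$.

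\medskip
We have proved the following statement.

\begin{theorem}[Existence up to the first time that is not regular]\label{local}
For data as in Theorem \ref{main} and a partition $\mcP$ as in Section \ref{sec3}, there are $f$, $\m$ and a motion with $u(t)\in\V_\mcP$ that satisfy Definition \ref{def} on $[0,\infty)$, except that property (2) is asserted only for $t<T_*$. If $\mcP$ is trivial, then $u\in BV_{loc}([0,T_*))$ and \eqref{ws:P} holds for a.e.\ $t<T_*$.
\end{theorem}

\subsection{Continuing the solution for all time}

We use two kinds of restart. The first discards the energy held by the defect, a device used for the Euler system by Feireisl, J\"ungel and Luk\'a\v cov\'a-Medvid'ov\'a \cite{FJL}. The second glues solids together, as in \cite{Fe,GRZ}.

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Consider a solution given by Theorem \ref{local}, with initial energy $E_0$. Let $\tau_\eps\in[0,\infty]$ be the essential infimum of $\{t:|\m(t)|>\eps\}$, and set $\tau=\min(\tau_\eps,T_*)$. On $[0,\tau)$ we have a weak solution with $|\m|\le\eps$.

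Suppose that $\tau<\infty$. Choose Lebesgue points $t_k\downarrow\tau$ of $u$ at which \eqref{energy} holds, and such that $u(t_k)$ converges to some $u^+\in\V_\mcP$. Passing to the limit in \eqref{ws:u}, we get $\mcR_\tau=0$ for all pairs admissible on $[0,\tau]$, where $M(\tau)$ is computed with $u^+$. Lower semicontinuity gives $E(f(\tau),u^+)\le E_0$. There are two cases.

\emph{Case 1: $\tau<T_*$.} We can choose the $t_k$ so that $|\m(t_k)|>\eps$. Then \eqref{energy} gives
\[
E(f(\tau),u^+)\le E_0-\eps/2.
\]
If $\mcP$ is trivial, \eqref{ws:P} also passes to the limit and holds at $t=\tau$. We keep the partition $\mcP$.

\emph{Case 2: $\tau=T_*$.} Then two distinct clusters touch at time $\tau$. Let $\mcP'$ be the partition into classes of solids linked by chains of contacts at that time. It is strictly coarser than $\mcP$. We replace $u^+$ by its orthogonal projection onto $\V_{\mcP'}$ for the scalar product $\sum_i\int_{\mcS_i(\tau)}\varrho_i\,u_i\cdot\xi_i$. This does not increase the energy. It also leaves $M(\tau)$ unchanged for every admissible pair, because $\xi(\tau)\in\V_{\mcP'}$. We replace $\mcP$ by $\mcP'$.

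In both cases we apply Theorem \ref{local} again from time $\tau$, with the positions reached at that time and the data $(f(\tau),u^+)$. We then concatenate the two solutions. The equations \eqref{ws:f} hold across $\tau$ because $f$ is continuous in $L^1$. The identities \eqref{ws:u} and the inequalities \eqref{entropy} on the two intervals add up. Inequality \eqref{energy} persists because the new initial energy is at most $E_0$.

We start this procedure with the trivial partition, allowing intervals of length zero. Case 1 occurs at most $2E(f_0,u^0)/\eps$ times, and Case 2 at most $N$ times. After finitely many restarts we therefore have $\tau=\infty$. This gives a weak solution on $[0,\infty)$ with $|\m|\le\eps$.

The partition remains trivial until Case 2 first occurs, which happens exactly at $T_J$. Before that time the velocity is locally of bounded variation. Adding the measures $P_i$ of the successive pieces, each restricted to its own time interval with the endpoints smaller than $T_J$ included, we obtain \eqref{ws:P}.
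\end{proof}

\section{Appendix: recovering Newton's laws}\label{appendix}

\begin{proof}[Proof of Theorem \ref{exact}]
By the symmetries of collisions, the hypothesis implies that $(1+|v|^2)Q^+(f)$ is also integrable, and that $\int Q(f)(1,v,|v|^2)\,dv=0$ a.e. Let $\Gamma_t$ be the part of $\Gamma$ up to time $t\le T$, and put $c=u_i\cdot\nu$ on $\pa\mcS_i$.

\step{Step 1: The pressure is integrable.}
Let $\psi_0$ be either $\frac12|v|^2$ or $v\cdot\zeta(t,x)$, with $\zeta$ Lipschitz and compactly supported. For $R\ge1$ set $\psi=\psi_0\theta_R$, where $\theta_R(v)=e^{-\langle v\rangle/R}$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Apply \eqref{green} to $\beta_\de(f)$. The cutoffs in $(t,x,v)$ can be removed because $\beta_\de(f)\le\min(f,1/\de)$, $f\in C([0,T];L^1)$ and $Q(f)\in L^1$. Using \eqref{spec}, we get
\begin{equation}\label{G2}
\Big[\iint\beta_\de(f)\psi\Big]_0^t=\int_0^t\iint\big(\beta_\de(f)\T\psi+\beta_\de'(f)Q(f)\psi\big)+\int_{\Gamma_t}\int_{w>0}\beta_\de(\gamma f)\,w\,\big(\psi(v)-\psi(v^\sharp)\big).
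\end{equation}
All terms except the last are bounded uniformly in $\de$ and $R$. Since $|v|^2-|v^\sharp|^2=4cw$ and $c$ is bounded,
\begin{equation}\label{theta}
|\theta_R(v)-\theta_R(v^\sharp)|\le\frac{C|w|}{R\langle v\rangle}\,\theta_R(v).
\end{equation}
There are no contacts, so we can choose $\zeta=\na d_i$ near each $\pa\mcS_i(t)$. For $w>0$ and large $R$, this choice gives
\[
\psi(v)-\psi(v^\sharp)=2w\theta_R(v)+(c-w)\big(\theta_R(v)-\theta_R(v^\sharp)\big)\ge w\theta_R(v).
\]
Fatou's lemma in \eqref{G2} shows that $p=2\int_{w>0}\gamma f\,w^2\,dv$ belongs to $L^1(\Gamma_T)$.

\step{Step 2: Balance laws for the gas.}
For each of our choices of $\psi_0$, \eqref{theta} gives $|\psi(v)-\psi(v^\sharp)|\le C|w|$ uniformly in $R$. By Step 1 and dominated convergence, we may let $\de\to0$ and $R\to\infty$ in \eqref{G2}. We obtain
\begin{align}
\Big[\int q\cdot\zeta\Big]_0^t&=\int_0^t\int(q\cdot\pa_t\zeta+\Pi:\na\zeta)+\int_{\Gamma_t}p\,\zeta\cdot\nu,\label{gasq}\\
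\Big[\frac12\iint f|v|^2\Big]_0^t&=\int_{\Gamma_t}p\,c.\label{gasE}
\end{align}

\step{Step 3: The defect vanishes.}
For $1\le i\le N$, choose a smooth compactly supported function $\chi_i(t,x)$ equal to $1$ near $\mcS_i(t)$ and to $0$ near the other solids, for $t\in[0,T]$. Given $\bar\xi\in\V$, use \eqref{ws:u} with $\zeta=\chi_i\bar\xi$, $\xi_i=\bar\xi$ and $\xi_j=0$ for $j\ne i$, and subtract \eqref{gasq}. This shows that $u_i$ is absolutely continuous, with $u_i(0)=u_i^0$, and that
\begin{equation}\label{body}
\frac d{dt}\int_{\mcS_i(t)}\varrho_iu_i\cdot\bar\xi=-\int_{\pa\mcS_i(t)}p\,\bar\xi\cdot\nu\,dS+\langle\m(t),\na(\chi_i\bar\xi)\rangle.
\end{equation}
The derivative of the kinetic energy of the body is the right-hand side at $\bar\xi=u_i(t)$. We sum over $i$ and add \eqref{gasE}. The pressure terms cancel, and we find
\[
E(f(t),u(t))-E(f_0,u^0)=\sum_{i=1}^N\int_0^t\langle\m,\na(\chi_iu_i)\rangle\,ds\ge-C\int_0^t|\m(s)|\,ds.
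\]
We conclude as in the compatibility argument for dissipative Euler flows \cite{BFH}. By \eqref{energy}, $|\m(t)|\le2C\int_0^t|\m(s)|\,ds$ for a.e.\ $t\le T$, and Gronwall's lemma gives $\m=0$. The energy is therefore constant, and \eqref{body} is \eqref{newton}.
\end{proof}

\end{document}
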